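\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Pn}{\mathcal P_n}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\En}{\mathcal E_n}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\numberwithin{equation}{section}
\title{Hessenberg matrices and functions preserving P-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A16, 15B48}
\keywords{P-matrix, principal matrix power, complete Bernstein function,
Hessenberg matrix, diagonal scaling}

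\begin{document}
\begin{abstract}
We give a short proof of Xie's theorem that the real exponents preserving
P-matrices of order $n$ form $\R$ for $n=1$, $[-1,1]$ for $n=2,3$, and
$\{-1,0,1\}$ for $n\ge4$, with strictly totally positive counterexamples
when $n\ge4$ and $0<|t|<1$. The counterexample is a perturbation of the
$4\times4$ Hessenberg matrix of ones. It is verified from four entries of
the resolvent, with no use of eigenvalues. Rescaling the rows of such
matrices gives Xie's classification of the complete Bernstein preservers,
and the necessity of the moment condition for repair by a constant shift,
now for totally positive inputs. We deduce the sufficiency of that condition
from a triangle inequality for cofactor polynomials.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Pn$ be the set of P-matrices of order $n$, that is, of real
$n\times n$ matrices with positive principal minors. It contains the set
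$\TP_n$ of strictly totally positive matrices, in which every minor is
positive. The spectrum of $A\in\Pn$ lies in
$\Omega=\mathbb C\setminus(-\infty,0]$. Cauchy's integral formula therefore
defines $f(A)$ for every $f$ holomorphic on $\Omega$, and in particular the
principal power $A^t$ for $t\in\R$. The same formula shows that $f(A)$ is
continuous in $A$ and that $A^t$ is continuous in $(A,t)$.

Mondal, Sivakumar, and Tsatsomeros~\cite[Corollary~3.15]{MST} asserted that
$A^t\in\Pn$ whenever $A\in\Pn$ and $0<t\le1$.
Xie~\cite[Theorem~2.1]{X1} showed that this fails from order four onward,
even on $\TP_n$, and found all preserving exponents. The proof constructs a
family of order four as a product of four matrices, determines the
asymptotics of its eigenvalues, and then estimates the six coefficients in
the spectral expansion of one minor \cite[Sections~4--5]{X1}.

We use instead the matrix
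\begin{equation}\label{eq:H}
 H_\varepsilon=\begin{pmatrix}
 1&1-\varepsilon&0&0\\
 1&1&1-\varepsilon&0\\
 1&1&1&1-\varepsilon\\
 1&1&1&1
 \end{pmatrix}.
\end{equation}
Fix $0<t<1$ and let $\varepsilon\downarrow0$. The $(1,1)$ and $(4,4)$ entries
of $H_\varepsilon^t$ stay in $(0,1]$, the $(4,1)$ entry stays above a
positive constant, and the $(1,4)$ entry tends to infinity. So the principal
minor on $\{1,4\}$ becomes negative. Behind the divergence is a Jordan block
of size two at the eigenvalue zero of $H_0$. The Hessenberg matrices of ones
are familiar in the spectral theory of totally nonnegative matrices; see
Fallat, Gekhtman, and Johnson~\cite{FGJ} and Brualdi and Kirkland~\cite{BK}.

Xie also classified the complete Bernstein functions that preserve
P-matrices, and characterized by two moments those that do so after a
constant shift \cite[Theorems~2.5 and~2.9, Corollary~2.7]{X1}. There the
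necessity of the moment condition requires a second family of matrices, and
its sufficiency requires a double induction on determinants with
independent parameters \cite[Sections~8--12]{X1}. Here all the necessary
conditions come from Hessenberg matrices and Fatou's lemma. The double
induction is replaced by the two lemmas of Section~\ref{sec:scaling}.

In a later paper, Xie~\cite[Theorem~2.8]{X2} showed that for $n\ge4$ the
exponents sending $\TP_n$ into $\Pn$ are the integers and those with
$|t|\ge n-3$. This also excludes $0<|t|<1$. We do not use that theorem and
have not seen its proof, so our comparisons refer to \cite{X1}.

The results below are Xie's, apart from the small extensions noted after
them. From \cite{X1} we keep the treatment of powers in orders at most three,
the rotation example, the choice of a corner minor as the test, and the
passage from cycle products to diagonal scaling and then to a constant
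shift. All of these steps are proved here. We do not reprove the statements
of \cite{X1} that describe its particular matrices.

\section{The preservation theorems}\label{sec:results}

Let $\En$ be the set of $t\in\R$ such that $A^t\in\Pn$ for all $A\in\Pn$.
The main theorem and its uniform version are
\cite[Theorems~2.1 and~2.2]{X1}. Their proofs are complete at the end of
Section~\ref{sec:powers}.

\begin{theorem}\label{thm:main}
We have
\[
 \mathcal E_1=\R,\qquad \mathcal E_2=\mathcal E_3=[-1,1],\qquad
 \En=\{-1,0,1\}\quad(n\ge4).
\]
If $0<|t|<1$, the following are equivalent:
\begin{enumerate}
\item $A\mapsto A^t$ maps $\Pn$ into $\Pn$;
\item $A\mapsto A^t$ maps $\TP_n$ into $\Pn$;
\item $n\le3$.
\end{enumerate}
\end{theorem}

We write $A[S]$ for the principal submatrix on $S\subseteq\{1,\ldots,n\}$,
with $\det A[\varnothing]=1$.

\begin{theorem}\label{thm:uniform}
Let $n\ge4$ and let $T\subset(-1,0)\cup(0,1)$ be compact. The set of
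$A\in\TP_n$ with $\det A^t[\{1,4\}]<0$ for all $t\in T$ is open, and it
contains a rational matrix of determinant one.
\end{theorem}

A complete Bernstein function is a function on $\Omega$ of the form
\begin{equation}\label{eq:cbf}
 f(z)=a+bz+\int\frac z{z+s}\,\mu(ds),
\end{equation}
where $a,b\ge0$ and $\mu$ is a nonnegative measure on $(0,\infty)$ that
integrates $(1+s)^{-1}$. For $A\in\Pn$ and $s>0$, put
\[
 R_s(A)=(A+sI)^{-1},\qquad K_s(A)=A(A+sI)^{-1}=I-sR_s(A),
\]
so that $f(A)=aI+bA+\int K_s(A)\,\mu(ds)$. Put also
\[
 M_j=\int s^j\,\mu(ds)\in[0,\infty],\qquad r=\lfloor n/2\rfloor-1.
\]

\begin{theorem}\label{thm:functions}
Let $n\ge4$ and let $f$ be a nonzero function of the form \eqref{eq:cbf}.
Assume that $a=0$ or that $f$ is unbounded on $(0,\infty)$. The following
are equivalent:
\begin{enumerate}
\item $f$ maps $\Pn$ into $\Pn$;
\item $f$ maps the rational matrices of determinant one in $\TP_n$ into $\Pn$;
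\item $f$ is affine, or $f(z)=cz/(z+s)$ with $c,s>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:repair}
Let $n\ge4$ and let $g(z)=bz+\int z/(z+s)\,\mu(ds)$ be a complete Bernstein
function with $\mu\ne0$. The following are equivalent:
\begin{enumerate}
\item for some $a\ge0$, the function $a+g$ maps $\Pn$ into $\Pn$;
\item for some $a\ge0$ and all $A\in\TP_n$, the principal minors of order two
      of $aI+g(A)$ are positive;
\item $b=0$ and $M_r,M_{-r}<\infty$.
\end{enumerate}
When they hold, every $a>c_n\sqrt{M_rM_{-r}}$ satisfies the first condition,
where $c_n$ depends only on $n$. Every $a$ that satisfies the second obeys
$\sqrt{M_rM_{-r}}\le2a+M_0<\infty$.
\end{theorem}

\begin{theorem}\label{thm:kernel}
Let $n\ge4$. There is a constant $B_n$ such that, for each $A\in\Pn$, some
positive diagonal matrix $Q$ satisfies
\[
 |(Q^{-1}K_s(A)Q)_{ij}|\le B_n\max(s,s^{-1})^r
 \qquad\text{for all $i,j$ and all $s>0$.}
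\]
\end{theorem}

\begin{corollary}\label{cor:universal}
A nonzero function \eqref{eq:cbf} preserves $\Pn$ for all $n$ if and only if
it is affine or equals $a+cz/(z+s)$ with $c,s>0$. It preserves each $\Pn$
after addition of a constant depending on $n$ if and only if $\mu=0$, or
$b=0$ and $M_j<\infty$ for all $j\in\mathbb Z$.
\end{corollary}

These four statements correspond to Theorems~2.5, 2.9, and~2.10,
Proposition~2.11, and Corollaries~2.6, 2.7, and~2.12 of \cite{X1}. The
extensions are the restriction to $\TP_n$ in Theorem~\ref{thm:repair} and
the rationality of the counterexamples for $n>4$.

For $A\in\Pn$ and $s>0$, we have
\begin{equation}\label{eq:p}
 p_A(s):=\det(A+sI)=\sum_S\det A[S]\,s^{n-|S|}>0.
\end{equation}
By Cramer's rule,
\begin{equation}\label{eq:diag}
 sR_s(A)_{ii}=\frac{\sum_{S\not\ni i}\det A[S]\,s^{n-|S|}}{p_A(s)},\qquad
 K_s(A)_{ii}=\frac{\sum_{S\ni i}\det A[S]\,s^{n-|S|}}{p_A(s)},
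\end{equation}
and both numbers lie in $(0,1)$. Applying \eqref{eq:p} to principal
submatrices shows that $A+sI\in\Pn$. Jacobi's identity
$\det A^{-1}[S]=\det A[S^c]/\det A$ shows that $A^{-1}\in\Pn$. Hence
$K_s(A)=(I+sA^{-1})^{-1}\in\Pn$. It follows that the nonzero functions
\begin{equation}\label{eq:preservers}
 a+bz,\qquad a+\frac{cz}{z+s}\qquad(a,b\ge0,\ c,s>0)
\end{equation}
preserve $\Pn$ for every $n$.

With $\kappa_t=\sin(\pi|t|)/\pi$, the standard integral formulas for
fractional powers read
\begin{equation}\label{eq:power}
 A^t=\kappa_t\int_0^\infty s^{t-1}K_s(A)\,ds\quad(0<t<1),\qquad
 A^t=\kappa_t\int_0^\infty s^tR_s(A)\,ds\quad(-1<t<0).
\end{equation}

\begin{proposition}\label{prop:low}
Let $f(z)=z^t$ with $|t|\le1$, or let $f$ be a nonzero complete Bernstein
function. If $A\in\Pn$, then $f(A)$ has positive principal minors of orders
$1$, $n-1$, and $n$. In particular, $f$ preserves $\Pn$ for $n\le3$.
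\end{proposition}

\begin{proof}
Both $f(A)$ and $f(A)^{-1}$ have positive diagonal entries. For powers, this
follows from \eqref{eq:diag} and \eqref{eq:power}, the cases $t=0,\pm1$ being
already settled. For a complete Bernstein function, it follows from
\eqref{eq:diag}, \eqref{eq:cbf}, and the fact that
$1/f(z)=c+\int_{[0,\infty)}(z+s)^{-1}\nu(ds)$ on $\Omega$ for some $c\ge0$ and
some measure $\nu\ge0$ \cite[Theorem~7.3]{SSV}. The eigenvalues of $f(A)$ are
positive or occur in nonzero conjugate pairs, so $\det f(A)>0$. The principal
minors of order $n-1$ are the numbers $\det f(A)\,(f(A)^{-1})_{ii}$.
\end{proof}

\section{A totally nonnegative Hessenberg family}\label{sec:family}

A matrix is totally nonnegative if none of its minors is negative.

\begin{lemma}\label{lem:family}
Let $n$ be even, $d_1,\ldots,d_n>0$, and
$\varepsilon_1,\ldots,\varepsilon_{n-1}\in(0,1)$. Let $H$ have ones on and
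below the diagonal, $H_{i,i+1}=1-\varepsilon_i$, and zeros elsewhere. Then
$A=\diag(d_1,\ldots,d_n)H$ is a totally nonnegative P-matrix, with
\begin{equation}\label{eq:minors}
 \det A[S]=\prod_{i\in S}d_i\prod_{i,\,i+1\in S}\varepsilon_i
\end{equation}
and
\begin{equation}\label{eq:corners}
 R_s(A)_{1n}=-\frac{\prod_{i<n}d_i(1-\varepsilon_i)}{p_A(s)},\qquad
 R_s(A)_{n1}=-\frac{d_ns^{n-2}}{p_A(s)}.
\end{equation}
If $d_1=d_n=1$ and $\varepsilon_1=\varepsilon_{n-1}=\varepsilon$, then also
\begin{equation}\label{eq:ends}
 R_s(A)_{ii}\le\frac1{s+\varepsilon},\qquad
 K_s(A)_{ii}\le\frac1{s+1}\qquad(i=1,n).
\end{equation}
\end{lemma}

\begin{proof}
Start with the upper bidiagonal matrix with diagonal
$1,\varepsilon_1,\ldots,\varepsilon_{n-1}$ and superdiagonal
$1-\varepsilon_1,\ldots,1-\varepsilon_{n-1}$, which is totally nonnegative.
Adding each row in turn to the next preserves total nonnegativity and
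produces $H$. Thus $A$ is totally nonnegative and
$\det H=\prod\varepsilon_i$. The submatrix $H[S]$ has the same shape as $H$,
with parameter $1$ at each gap of $S$. This gives \eqref{eq:minors}.

Deleting the last row and first column of $A+sI$ leaves a triangular matrix
with diagonal entries $d_i(1-\varepsilon_i)$. Now delete the first row and
last column instead, and subtract $d_i/d_n$ times row $n$ from row $i$ for
$1<i<n$. Row $i$ then begins with $i-1$ zeros followed by $s$, so the
determinant is $d_ns^{n-2}$. Both cofactor signs are $-1$, which proves
\eqref{eq:corners}.

Under the last hypothesis, adjoining $i\in\{1,n\}$ to a set $S\not\ni i$
multiplies $\det A[S]$ by $1$ or by $\varepsilon$. So \eqref{eq:diag} gives
$\varepsilon R_s(A)_{ii}\le K_s(A)_{ii}\le R_s(A)_{ii}$. Since
$K_s(A)_{ii}+sR_s(A)_{ii}=1$, this is \eqref{eq:ends}.
\end{proof}

We pass to strict total positivity by the classical Gaussian smoothing; see
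Whitney~\cite{W}.

\begin{lemma}\label{lem:approx}
Let $A$ be invertible and totally nonnegative, of order at most $n$. The
matrix $A\oplus I$ of order $n$ is a limit of matrices in $\TP_n$ with
determinant $\det A$. They can be taken rational if $A$ is rational.
\end{lemma}

\begin{proof}
For rational $q\in(0,1)$, the matrix $(q^{(i-j)^2})$ is strictly totally
positive, being a positive diagonal rescaling of the Vandermonde matrix with
nodes $q^{-2}<\cdots<q^{-2n}$. Divide its first row by its determinant and
call the result $W_q$. Then $\det W_q=1$, and $W_q\to I$ as $q\to0$. By
Cauchy--Binet, each minor of $W_q(A\oplus I)$ is a sum of nonnegative terms.
At least one is positive, because the columns of $A\oplus I$ are independent.
\end{proof}

For a matrix $X$ of any order $k\ge2$, define its corner minor by
\[
 \delta(X)=X_{11}X_{kk}-X_{1k}X_{k1}.
\]
Since $f(A\oplus I)=f(A)\oplus f(1)I$, a negative value of $\delta(f(A))$
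gives a negative principal minor of order two of $f(A')$ for every
sufficiently close approximant $A'$ in Lemma~\ref{lem:approx}.

\section{A negative minor for fractional powers}\label{sec:powers}

\begin{proposition}\label{prop:power}
For $0<\varepsilon\le1/2$ and $0<|t|<1$, the matrix \eqref{eq:H} satisfies
\[
 \delta(H_\varepsilon^t)\le
 \varepsilon^{t-1}\bigl(\varepsilon^{1-|t|}-2^{-14}\kappa_t^2\bigr).
\]
\end{proposition}

\begin{proof}
Put $X=H_\varepsilon^t$ and let $i\in\{1,4\}$. Inserting \eqref{eq:ends} in
\eqref{eq:power} gives $0<X_{ii}\le1$ if $t>0$, and
$0<X_{ii}\le\varepsilon^t$ if $t<0$. In both cases,
$X_{11}X_{44}\le\varepsilon^{t-|t|}$.

By \eqref{eq:minors},
\[
 p(s):=p_{H_\varepsilon}(s)
 =s^4+4s^3+3(1+\varepsilon)s^2+2\varepsilon(1+\varepsilon)s+\varepsilon^3.
\]
Thus $p\le16\varepsilon^2$ on $(0,\varepsilon]$ and $p\le16$ on $(0,1]$. For
either sign of $t$, formulas \eqref{eq:power} and \eqref{eq:corners} give
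\[
 X_{14}X_{41}
 =\kappa_t^2(1-\varepsilon)^3
  \int_0^\infty\frac{s^t\,ds}{p(s)}\int_0^\infty\frac{s^{t+2}\,ds}{p(s)}
 \ge\frac{\kappa_t^2}8\cdot\frac{\varepsilon^{t-1}}{16(t+1)}
    \cdot\frac1{16(t+3)}
 \ge2^{-14}\kappa_t^2\varepsilon^{t-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
On $T$, both $1-|t|$ and $\kappa_t$ are bounded away from zero. So for a
large integer $k$ and $\varepsilon=k^{-4}$, we have
$\delta(H_\varepsilon^t)<0$ throughout $T$. The same holds for the rational
matrix $k^3H_\varepsilon$, which has determinant one. By joint continuity and
compactness of $T$, the required inequalities define an open subset of $\Pn$.
This subset contains $k^3H_\varepsilon\oplus I$, and Lemma~\ref{lem:approx}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=1$ is clear, and $-1,0,1\in\En$ for every $n$. If $|t|>1$, the
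plane rotation through $\theta=\pi/(|t|+1)<\pi/2$ is a P-matrix whose $t$th
power has diagonal entries $\cos t\theta=-\cos\theta<0$. Adjoining an identity
block gives $\En\subseteq[-1,1]$ for $n\ge2$. An exponent with $0<|t|<1$
preserves $\Pn$ for $n\le3$ by Proposition~\ref{prop:low}. For $n\ge4$, it
fails on $\TP_n$ by Theorem~\ref{thm:uniform}.
\end{proof}

\section{Row scalings and moment inequalities}\label{sec:necessary}

We now choose the parameters in Lemma~\ref{lem:family} so that a few
principal minors dominate the others.

\begin{proposition}\label{prop:four}
There are rational totally nonnegative matrices $A_k\in\mathcal P_4$ of
determinant one with the following property. Let $f$ be as in \eqref{eq:cbf},
with $\mu\ne0$. If $f$ is unbounded on $(0,\infty)$, or if $a=0$ and $\mu$ is
not a point mass, then $\delta(f(A_k))<0$ for all large $k$.
\end{proposition}

\begin{proof}
For an integer $k\ge2$, let $A_k$ be the matrix of Lemma~\ref{lem:family} with
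\[
 (d_1,d_2,d_3,d_4)=(1,k^3,k^3,1),\qquad
 (\varepsilon_1,\varepsilon_2,\varepsilon_3)=(k^{-1},k^{-4},k^{-1}).
\]
By \eqref{eq:minors}, its determinant is one. Its principal minors on
$\{2\}$, $\{3\}$, $\{1,3\}$, $\{2,4\}$ equal $k^3$, and the others are at most
$k^2$. Hence $k^{-3}p_{A_k}(s)\to2s^2(1+s)$ as $k\to\infty$. With
$K_s=K_s(A_k)$, formulas \eqref{eq:diag} and \eqref{eq:corners} give
\[
 (K_s)_{11},\,(K_s)_{44}\to\frac1{2(1+s)},\qquad
 k^{-3}(K_s)_{14}\to\frac{s^{-1}}{2(1+s)},\qquad
 k^3(K_s)_{41}\to\frac s{2(1+s)}.
\]
All four entries are positive. Put $X=f(A_k)$ and
$L_j=\int s^j(1+s)^{-1}\mu(ds)\in(0,\infty]$. Dominated convergence, justified
by \eqref{eq:ends}, shows that $X_{11}$ and $X_{44}$ tend to the finite limit
$a+b+L_0/2$. Fatou's lemma gives
\[
 \liminf k^{-3}X_{14}\ge L_{-1}/2,\qquad \liminf k^3X_{41}\ge L_1/2.
\]
If $b>0$, then $k^3X_{41}\ge bk^3$, so $\delta(X)\to-\infty$. If $b=0$, then
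\[
 \limsup 4\delta(X)\le(2a+L_0)^2-L_{-1}L_1.
\]
When $f$ is unbounded, $L_0+L_1=M_0=\infty$, and the right side is $-\infty$.
When $a=0$ and $\mu$ is not a point mass, it is negative by the strict
Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functions}]
The third condition implies the first by \eqref{eq:preservers}, and the first
implies the second. Suppose that the third fails. Then $\mu\ne0$, and either
$f$ is unbounded, or $a=b=0$ and $\mu$ is not a point mass. By
Proposition~\ref{prop:four} and Lemma~\ref{lem:approx}, the second fails.
\end{proof}

\begin{proposition}\label{prop:moments}
Let $n\ge4$ and let $f$ be as in \eqref{eq:cbf}, with $\mu\ne0$. If $f(A)$ has
positive principal minors of order two for all $A\in\TP_n$, then $b=0$ and
$\sqrt{M_rM_{-r}}\le2a+M_0<\infty$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:approx}, $\delta(f(A))\ge0$ for every matrix $A$ of
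Lemma~\ref{lem:family} of order at most $n$. Proposition~\ref{prop:four} shows
that $f$ is bounded, so $b=0$ and $M_0<\infty$.

Put $m=r+1$, and take $A$ of order $2m$ with
\[
 (d_1,\ldots,d_{2m})=(k,k^2,\ldots,k^2,k),\qquad \varepsilon_i=k^{-4m}.
\]
A set containing two consecutive indices has principal minor at most one.
Any other set has at most $m$ elements. If it has exactly $m$, it contains
both $1$ and $2m$, unless it consists of all odd or of all even indices.
These last two sets therefore have minor $k^{2m-1}$, and every other
principal minor is at most $k^{2m-2}$. As $k\to\infty$, we obtain
$k^{1-2m}p_A(s)\to2s^m$ and, with $K_s=K_s(A)$,
\[
 (K_s)_{11},\,(K_s)_{2m,2m}\to\frac12,\qquad
 k^{-2r}(K_s)_{1,2m}\to\frac{s^{-r}}2,\qquad
 k^{2r}(K_s)_{2m,1}\to\frac{s^r}2.
\]
Bounded convergence on the diagonal and Fatou's lemma in the corners give
\[
 0\le\limsup4\delta(f(A))\le(2a+M_0)^2-M_{-r}M_r.\qedhere
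\]
\end{proof}

\section{Cofactor polynomials and diagonal scaling}\label{sec:scaling}

For a real polynomial $F=\sum c_\alpha x^\alpha$ in $x_1,\ldots,x_n$ and
$s>0$, put
\[
 \norm F_s=\max_\alpha|c_\alpha|s^{|\alpha|}.
\]
Suppose that $F$ and $G$ are multiaffine, that is, of degree at most one in
each variable. Then
\begin{equation}\label{eq:norm}
 s\norm{\partial_jF}_s\le\norm F_s,\qquad
 C_0^{-1}\norm F_s\norm G_s\le\norm{FG}_s\le C_0\norm F_s\norm G_s,
\end{equation}
where $C_0\ge1$ depends only on $n$. The first inequality is immediate. The
others are a form of Gelfond's lemma \cite[Section~1.6]{BG}. To prove them,
reduce to $s=1$ by the substitution $x\mapsto sx$, and note that
$\norm{FG}_1$ is continuous and positive on the compact set
$\norm F_1=\norm G_1=1$.

Fix $A\in\Pn$, and consider the multiaffine polynomials
\[
 D=\det(A+\diag(x_1,\ldots,x_n)),\qquad
 N_{ij}=\adj(A+\diag(x_1,\ldots,x_n))_{ij}.
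\]
We have $N_{ii}=\partial_iD$. For $i\ne j$, the polynomial $N_{ij}$ involves
neither $x_i$ nor $x_j$, so its degree is at most $n-2$. Define
\[
 E_{ii}(s)=1,\qquad
 E_{ij}(s)=\frac{s\norm{N_{ij}}_s}{\norm D_s}\quad(i\ne j).
\]
The coefficients of $D$ are the principal minors of $A$, so
$D(s,\ldots,s)\ge\norm D_s$. Cramer's rule and \eqref{eq:diag} now give
\begin{equation}\label{eq:majorant}
 |K_s(A)_{ij}|\le2^nE_{ij}(s)\qquad\text{for all }i,j.
\end{equation}

\begin{lemma}\label{lem:triangle}
With $C=2C_0^2$, we have $E_{ij}(s)E_{jk}(s)\le CE_{ik}(s)$ for all $i,j,k$
and all $s>0$.
\end{lemma}

\begin{proof}
We may assume $j\notin\{i,k\}$. The inverse $Y=(N_{ij}/D)$ of
$A+\diag(x_1,\ldots,x_n)$ satisfies $\partial_jY_{ik}=-Y_{ij}Y_{jk}$. Hence
\begin{equation}\label{eq:dodgson}
 N_{ij}N_{jk}=N_{ik}\,\partial_jD-D\,\partial_jN_{ik}.
\end{equation}
By \eqref{eq:norm},
$s\norm{N_{ij}}_s\norm{N_{jk}}_s\le C\norm{N_{ik}}_s\norm D_s$. Multiply by
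$s/\norm D_s^2$. When $i=k$, use also $s\norm{N_{ii}}_s\le\norm D_s$.
\end{proof}

Formula \eqref{eq:dodgson} is the Desnanot--Jacobi identity. Al Ahmadieh and
Vinzant~\cite[Section~3]{AV} use it for these polynomials in their study of
the principal minor map.

\begin{lemma}\label{lem:monotone}
There is $\sigma>0$ such that, for all $i,j$, the function $s^rE_{ij}(s)$ is
nondecreasing on $(0,\sigma]$ and $s^{-r}E_{ij}(s)$ is nonincreasing on
$[\sigma,\infty)$.
\end{lemma}

\begin{proof}
Only $i\ne j$ needs proof. Put $m=r+1=\lfloor n/2\rfloor$, and write
$D=D_-+D_+$, where $D_-$ collects the terms of degree at most $m$. Both parts
are nonzero, and $\norm{D_+}_s/\norm{D_-}_s$ increases continuously from $0$
to $\infty$. Let $\sigma$ be the point where it equals one. Then
\[
 s^rE_{ij}(s)=\frac{\norm{N_{ij}}_s}{s^{-m}\norm{D_-}_s}\quad(s\le\sigma),
 \qquad
 s^{-r}E_{ij}(s)=\frac{s^{2-n}\norm{N_{ij}}_s}{s^{m-n}\norm{D_+}_s}
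 \quad(s\ge\sigma).
\]
In the first quotient, the numerator is nondecreasing and the denominator is
nonincreasing. In the second the reverse holds, because $\deg N_{ij}\le n-2$
and every term of $D_+$ has degree at least $m+1\ge n-m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Put $w(s)=\max(s,s^{-1})^r$, and let $J$ be the closed interval with
endpoints $1$ and $\sigma$. Order $J$ from $1$ towards $\sigma$, writing
$u\preceq s$ if $u$ lies between $1$ and $s$. Lemma~\ref{lem:monotone} has two
consequences. First, $wE_{ij}$ is nondecreasing on $J$ in this order. Second,
$E_{ij}/w$ is nondecreasing to the left of $J$ and nonincreasing to its
right. Thus
\[
 \gamma_{ij}=\sup_{s>0}E_{ij}(s)/w(s)
\]
is attained at a point of $J$. Choose such a point and call it the level of
the edge $i\to j$. Give this edge the weight $\gamma_{ij}$, and give a walk
the product of the weights of its edges.

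We claim that if $s\in J$, then a walk of length $\ell$ from $i$ to $j$ whose
levels are all $\preceq s$ has weight at most
\begin{equation}\label{eq:walk}
 C^{2\ell}w(s)E_{ij}(s).
\end{equation}
For $\ell=0$ this says $1\le w(s)$. For $\ell\ge1$, cut the walk at an edge
$k\to l$ whose level $u$ is highest for $\preceq$. By induction on the two
remaining pieces and Lemma~\ref{lem:triangle}, the weight is at most
\[
 C^{2\ell-2}\cdot w(u)E_{ik}(u)\cdot\frac{E_{kl}(u)}{w(u)}\cdot w(u)E_{lj}(u)
 \le C^{2\ell}w(u)E_{ij}(u)\le C^{2\ell}w(s)E_{ij}(s).
\]
This proves the claim.

Now take a closed walk of length $\ell\ge1$ and remove an edge $k\to l$ of
highest level $u$. What remains is a walk from $l$ to $k$. By
\eqref{eq:walk}, the closed walk has weight at most
$C^{2\ell-2}E_{kl}(u)E_{lk}(u)\le C^{2\ell}$.

The last step is the classical passage from cycles to a diagonal scaling; see
Fiedler and Pt\'ak~\cite{FP}. Divide every edge weight by $C^2$, so that
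closed walks have weight at most one. Let $q_i\ge1$ be the largest weight of
a walk starting at $i$, the empty walk included. It exists because deleting
a closed subwalk never lowers the weight. Prefixing the edge $i\to j$ shows
that $\gamma_{ij}q_j\le C^2q_i$. For $Q=\diag(q_1,\ldots,q_n)$,
inequality~\eqref{eq:majorant} gives
\[
 |(Q^{-1}K_s(A)Q)_{ij}|\le2^nw(s)\gamma_{ij}q_j/q_i\le2^nC^2w(s).\qedhere
\]
\end{proof}

\section{Constant shifts and preservation in all orders}\label{sec:orders}

\begin{proof}[Proof of Theorem~\ref{thm:repair}]
The first condition implies the second. The second implies the third and the
bound $\sqrt{M_rM_{-r}}\le2a+M_0<\infty$ by Proposition~\ref{prop:moments},
since both moments are positive.

Assume the third, and put $\tau=(M_r/M_{-r})^{1/(2r)}$. Given $A\in\Pn$, apply
Theorem~\ref{thm:kernel} to $A/\tau$. As $K_s(A)=K_{s/\tau}(A/\tau)$, every
entry of $X=Q^{-1}g(A)Q$ has absolute value at most
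\[
 B_n(\tau^{-r}M_r+\tau^rM_{-r})=2B_n\sqrt{M_rM_{-r}}.
\]
If $a>2nB_n\sqrt{M_rM_{-r}}$, each principal submatrix of the real matrix $X$
has spectral radius less than $a$, so $aI+X\in\Pn$. The matrix $aI+g(A)$ has
the same principal minors.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
The functions \eqref{eq:preservers} preserve every order, which settles the
case $\mu=0$ and one direction of the first assertion. Suppose that $\mu\ne0$
and that $f$ preserves every order. Proposition~\ref{prop:moments} in order
$2j+2$ gives $b=0$ and
\[
 \iint(s/u)^j\,\mu(ds)\,\mu(du)=M_jM_{-j}\le(2a+M_0)^2<\infty\qquad(j\ge1).
\]
Letting $j\to\infty$ shows that $\{(s,u):s>u\}$ is a null set for
$\mu\otimes\mu$, so $\mu$ is a point mass. The second assertion follows from
Theorem~\ref{thm:repair} for $n\ge4$ and Proposition~\ref{prop:low} for
$n\le3$.
\end{proof}

\end{document}
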